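\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\IOE}{\mathrm{IOE}}
\newcommand{\AED}{\mathrm{AED}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frd}{\mathfrak d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Gamma theorem: the endpoint and the optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In the 2016 Logic Blog \cite{Blog}, Monin proved that $\Gamma(X)<1/2$ implies $\Gamma(X)=0$. We show the following.
\begin{itemize}
\item The infimum is attained: such an $X$ computes a single set $Y$ with $\gamma(Y)=0$.
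\item The hypothesis can be weakened and the conclusion strengthened to explicit rates, and both rates are optimal.
\item The dual theorem and the analogs for cardinal characteristics also extend to the endpoint $0$.
\item The reductions in Monin's theorem cannot be made uniform.
\end{itemize}

\setcounter{tocdepth}{1}
\tableofcontents

\part{The $\Gamma$ value}
\section{Definitions, earlier work and results}

Logarithms are to base $2$. We write sets and binary words with entries $\pm1$, and put
\[
\ip uv_{[A,N)}=\sum_{A\le t<N}u(t)v(t),\qquad \ip uv_N=\ip uv_{[0,N)}.
\]
The normalised Hamming distance on the first $N$ bits is $d_N(u,v)=\frac12-\frac1{2N}\ip uv_N$. Since the computable sets are closed under complement, the parameters of \cite{HJMS,ACDJL} can be written as
\[
\gamma(Y)=\sup_{R\text{ computable}}\liminf_N d_N(Y,R),\qquad \Gamma(X)=\inf_{Y\le_TX}\gamma(Y).
\]
Every noncomputable $X$ has $\Gamma(X)\le1/2$ \cite{HJMS}. An \emph{order function} is computable, nondecreasing, unbounded and at least $2$.

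\begin{definition}
Let $0\le p<1/2$, let $\eps\colon\omega\to\mathbb R$, and let $h$ be an order function. With $R$ and $x$ ranging over computable sets and functions, let
\begin{align*}
\D(p)&=\{Y:\forall R\ \liminf\nolimits_N d_N(Y,R)\le p\},\\
\B(p)&=\{Y:\forall R\ \liminf\nolimits_N d_N(Y,R)>p\},\\
\D[\eps(N)]&=\{Y:\forall R\ \exists^\infty N\ d_N(Y,R)\le\eps(N)\},\\
\IOE(h)&=\{f:\forall x<h\ \exists^\infty n\ f(n)=x(n)\},\\
\AED(h)&=\{f<h:\forall x\ \forall^\infty n\ f(n)\ne x(n)\}.
\end{align*}
\end{definition}
When $f\in\IOE(h)$ we may assume $f<h$. We write $\mathcal P\le_W\mathcal Q$ (Muchnik reducibility) if each member of $\mathcal Q$ computes a member of $\mathcal P$, and $\mathcal P\le_S\mathcal Q$ (Medvedev reducibility) if one functional does this. The cardinal characteristics $\frb(p),\frd(p)$ are recalled in Section~\ref{s:card}.

\subsection*{Earlier work}
Monin's theorem was published in \cite{Monin}. Extending it and the entries of Brendle and Nies in \cite{Blog}, Monin and Nies \cite{MN} proved that for $0<p<1/2$,
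\begin{equation}\label{e:MN}
\D(p)\equiv_W\IOE(2^{2^n})\quad\text{and}\quad\B(p)\equiv_S\AED(2^{2^n}),
\end{equation}
together with the corresponding equalities of cardinals. Greenberg, Kuyper and Turetsky \cite{GKT} gave a common treatment of these coincidences. The proofs rest on replacing a bound $h(n)$ by $h(2n)$ finitely often. They do not reach $p=0$, and they leave open whether the first equivalence is uniform.

For separations, Miller, Monin and Nies \cite{MN} showed that $\IOE(g)<_W\IOE(h)$ when $h$ grows faster than roughly $2^{g(2^{n\cdot n})}$. Beros, Khan, Kjos-Hanssen and Nies \cite{BKKN} showed that there is neither a least nor a greatest Muchnik degree among the $\AED(h)$.

\subsection*{Results}
\begin{theorem}\label{t:main}
The following are equivalent for an oracle $X$.
\begin{itemize}
\item[(i)] $\Gamma(X)<1/2$.
\item[(ii)] $X$ computes a set $Y$ with $\gamma(Y)=0$.
\item[(iii)] For some $k\ge1$, $X$ computes a member of $\D[\frac12-(\log N)^{-k}]$.
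\item[(iv)] For each $\theta<1$, $X$ computes a member of $\D[2^{-(\log N)^\theta}]$.
\item[(v)] For each $d\ge1$, $X$ computes a member of $\IOE(2^{2^{n^d}})$.
\end{itemize}
\end{theorem}

One cannot let $\theta$ tend to $1$, nor $k$ to infinity.

\begin{theorem}\label{t:opt}
\textup{(a)} There is $X$ with $\Gamma(X)=0$ such that for each $Y\le_TX$ there is $\theta<1$ with $Y\notin\D[2^{-(\log N)^\theta}]$.

\textup{(b)} For each order function $\kappa$ there is $Y\in\D[\frac12-(\log N)^{-\kappa(N)}]$ with $\Gamma(Y)=1/2$.
\end{theorem}

Behind this is an exact description of the two hierarchies. Call an order function $h$ \emph{fast} if $h(n)^2\le h(cn)$ for some $c$ and almost all $n$. Examples are $2^{n+1}$ and $2^{2^{n^d}}$.

\begin{theorem}\label{t:hier}
Let $g,h$ be order functions, with $h$ fast. Then
\begin{itemize}
\item[(a)] $\IOE(h)\le_W\IOE(g)\iff\exists k\,\forall^\infty n\ h(n)\le g(n^k)$;
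\item[(b)] $\AED(g)\le_W\AED(h)\iff\exists k\,\forall^\infty n\ h(n)\le g(kn)$.
\end{itemize}
\end{theorem}

The last theorem, together with \eqref{e:MN}, settles how the density notions depend on the parameter in the whole range $[0,1/2)$.

\begin{theorem}\label{t:range}
Let $0\le p<q<1/2$. Then
\begin{itemize}
\item[(a)] $\D(p)\equiv_W\D(q)$ and $\B(p)\equiv_W\B(q)$;
\item[(b)] ZFC proves $\frb(p)=\frb(q)$ and $\frd(p)=\frd(q)$;
\item[(c)] $\D(q)<_S\D(p)$ and $\B(0)<_S\B(q)$.
\end{itemize}
\end{theorem}

\section{A strong answer to the Gamma question}\label{s:main}

We follow Monin's route from densities to traces by list decoding, and from traces to functions by taking a diagonal. The new step replaces the size of a trace by any fixed root of it.

\begin{definition}
Let $s,u$ be positive computable functions. An \emph{$(s,u)$-trace} is a sequence of sets $S(j)\subseteq[0,u(j))$ with $|S(j)|\le s(j)$. It \emph{captures} $x$ if $x(j)\in S(j)$ for infinitely many $j$. Let $\Tr(s,u)$ be the class of oracles computing an $(s,u)$-trace that captures every computable $x<u$.
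\end{definition}
Clearly $\Tr(s,u)\subseteq\Tr(s',u')$ if $s\le s'$ and $u'\le u$ almost everywhere. The dichotomy in the next proof is in the spirit of Jockusch's nonuniform reductions between bounded diagonally noncomputable functions \cite{Jockusch}.

\begin{lemma}\label{l:root}
$\Tr(ss',uu')\subseteq\Tr(s,u)\cup\Tr(s',u')$. Hence $\Tr(s^K,u^K)\subseteq\Tr(s,u)$ for each $K\ge1$.
\end{lemma}
\begin{proof}
Let $S$ be a witness for the left side, and view $S(j)$ as a subset of $[0,u(j))\times[0,u'(j))$. Write $S(j)_a=\{b:(a,b)\in S(j)\}$. The sets
\[
H(j)=\{a:|S(j)_a|>s'(j)\}
\]
form an $(s,u)$-trace. If it captures each computable function below $u$, we are done. Otherwise fix a computable $y<u$ that it does not capture. Let $S^y(j)=S(j)_{y(j)}$ if $y(j)\notin H(j)$, and $S^y(j)=\emptyset$ for the finitely many other $j$. This is an $(s',u')$-trace. It captures each computable $x<u'$, because $S$ captures $j\mapsto(y(j),x(j))$. The second statement follows by induction.
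\end{proof}

Let $h$ be fast. Then $h(c^rn)\ge h(n)^{2^r}$ for large $n$ and all $r$. Taking $r=\lceil\log n\rceil$, we find a power of two $C$ such that
\begin{equation}\label{e:fast}
h(n)^n\le h(n^C)\quad\text{for almost all }n.
\end{equation}
In particular $h$ dominates every polynomial. Throughout, let $n_j=2^{2^j}$, so that $n_{j+1}=n_j^2$, and let $N_j=2^{n_j}$.

\begin{lemma}\label{l:diag}
Let $h$ be fast. Suppose that $X\in\Tr(s,u)$, where for some $K,t$ we have $s(j)\le n_j^K$ and $u(j)\ge h(n_{j-t})$ for almost all $j$. Then $X$ computes a member of $\IOE(h)$.
\end{lemma}
\begin{proof}
Write $C=2^r$ and $K'=2^{t+r+1}K$. Shifting the index of the trace by $t+r+1$ gives $X\in\Tr(n_j^{K'},h(n_{j+1}^C))$. For large $j$, \eqref{e:fast} yields $h(n_{j+1}^C)\ge(h(n_{j+1})^{n_j})^{K'}$. So $X\in\Tr(n_j,h(n_{j+1})^{n_j})$ by Lemma~\ref{l:root}.

Read the $j$-th set of a witness as a list of at most $n_j$ tuples of length $n_j$, with entries below $h(n_{j+1})$. For $i<n_j$ let $f(n_j+i)$ be the $i$-th entry of the $i$-th tuple, if that tuple exists. Let $f$ be $0$ elsewhere. For computable $x<h$, the tuple $(x(n_j+i))_{i<n_j}$ is on the $j$-th list for infinitely many $j$. Hence $f\in\IOE(h)$.
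\end{proof}

\begin{prop}\label{p:poly}
If $h$ is fast and $h(n)\le g(n^k)$ for almost all $n$, then $\IOE(h)\le_W\IOE(g)$.
\end{prop}
\begin{proof}
We may assume $k=2^t$. For $f\in\IOE(g)$ let $S(j)$ consist of the values below $g(n_j)$ that $f$ takes on $[n_j,n_{j+1})$. Considering functions that are constant on these intervals, we see that $S$ witnesses $f\in\Tr(n_j^2,g(n_j))$. Since $g(n_j)\ge h(n_{j-t})$ for large $j$, Lemma~\ref{l:diag} applies.
\end{proof}

We will use Hoeffding's inequality: a sum of $m$ independent variables with values in $[-1,1]$ deviates from its mean by at least $a$ in a given direction with probability at most $e^{-a^2/2m}$. By choosing words at random, we obtain:
\begin{equation}\label{e:code}
\parbox{0.8\textwidth}{if $2U^2e^{-\beta^2b/2}<1$, there are $U$ words of length $b$ whose pairwise inner products have absolute value at most $\beta b$.}
\end{equation}
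The following is Johnson's list decoding bound, applied at many lengths at once.

\begin{lemma}\label{l:johnson}
Let $0<\eta\le1$ and $1\le A\le B$. Suppose that vectors $v_a\in\{-1,0,1\}^B$ satisfy $|\ip{v_a}{v_b}_N|\le\eta^2N/8$ whenever $a\ne b$ and $A\le N\le B$. Then for each word $u$, at most $16\eta^{-3}\log(2B/A)$ indices $a$ satisfy $\ip u{v_a}_N\ge\eta N$ for some $N\in[A,B]$.
\end{lemma}
\begin{proof}
Fix an integer $Q\in[A,B]$, and suppose $r$ indices satisfy $\ip u{v_a}_Q\ge\eta Q/2$. Applying Cauchy--Schwarz to the sum of these $v_a$ gives
\[
(r\eta Q/2)^2\le Q(rQ+r^2\eta^2Q/8),
\]
so $r\le8\eta^{-2}$. This count includes each $a$ with $\ip u{v_a}_N\ge\eta N$ for some $N\in[Q,(1+\eta/2)Q]$. The integers in $[A,B]$ are covered by at most $1+2\eta^{-1}\log(B/A)$ such intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The implications (iv)$\Rightarrow$(ii)$\Rightarrow$(i)$\Rightarrow$(iii) are clear.

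\smallskip\noindent(iii)$\Rightarrow$(v). Let $Y\le_TX$ witness (iii), with $k$ an integer. Put $\eta_j=n_{j+2}^{-k}/2$ and $u(j)=2^{N_{j-2}}$. Note that $1/\eta_j$ is polynomial in $n_j$. All that follows concerns sufficiently large $j$.

By \eqref{e:code} we can compute $u(j)$ words of length $N_{j-1}$ whose pairwise inner products are at most $\eta_j^2N_{j-1}/16$ in absolute value. Let $v_{j,a}$ be $0$ below $N_j$, and repeat the $a$-th word periodically on $[N_j,N_{j+1})$. For $a\ne b$ and $N_j\le N\le N_{j+1}$,
\[
|\ip{v_{j,a}}{v_{j,b}}_N|\le\eta_j^2N/16+N_{j-1}\le\eta_j^2N/8.
\]
So by Lemma~\ref{l:johnson} there is a constant $K$ such that the $Y$-computable sets
\[
S(j)=\{a<u(j):\exists N\in[N_j,N_{j+1}]\ \ip Y{v_{j,a}}_N\ge\eta_jN\}
\]
have size at most $n_j^K$.

Given a computable $x<u$, let $R$ be a computable set that agrees with $v_{j,x(j)}$ on $[N_j,N_{j+1})$. For infinitely many $N$ we have $\ip YR_N\ge2N(\log N)^{-k}$. If $N_j\le N<N_{j+1}$, this is at least $4\eta_{j-1}N$. The positions below $N_{j-1}$ contribute at most $N_{j-1}\le\eta_{j-1}N$. Therefore one of
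\[
\ip Y{v_{j-1,x(j-1)}}_{N_j}\quad\text{and}\quad\ip Y{v_{j,x(j)}}_N
\]
is at least $\eta_{j-1}N$, so that $x(j-1)\in S(j-1)$ or $x(j)\in S(j)$. Thus $S$ captures $x$. Since $u(j)=2^{2^{n_{j-2}}}$, Lemma~\ref{l:diag} applies to $h(n)=2^{2^{n^d}}$, with any $t$ such that $2^{t-2}\ge d$.

\smallskip\noindent(v)$\Rightarrow$(iv). Choose $d$ with $1-1/d\ge\theta$, and let $a_n=2^{n^d}$. Given $f\in\IOE(2^{a_n})$, read $f(n)$ as a word of length $a_n$, and let $Z$ agree with it on $[a_{n-1},a_n)$. For computable $R$ we have $f(n)=R\restriction a_n$ infinitely often. For such $n\geq 1$,
\[
d_{a_n}(Z,R)\le a_{n-1}/a_n\le2^{-n^{d-1}}\le2^{-(\log a_n)^\theta}.\qedhere
\]
\end{proof}

Each functional used above is total, so the theorem also holds for truth-table reducibility.

\section{Analog for cardinal characteristics}\label{s:card}

Here $\frb(p)$ is the least size of a family of sets $Y$ such that every set $R$ has $\liminf_Nd_N(Y,R)\le p$ for one of them. Dually, $\frd(p)$ is the least size of a family of sets $R$ such that every $Y$ has $\liminf_Nd_N(Y,R)>p$ for one of them.

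Let $\frb(s,u)$ be the least number of $(s,u)$-traces that together capture all $x<u$. Let $\frd(s,u)$ be the least size of a family of functions $x<u$ that are not all captured by a single $(s,u)$-trace. These are the anti-localization cardinals; see \cite{CM}. Brendle and Nies \cite{Blog} (also see \cite{MN}) proved that $\frb(q)=\frb(1,2^{2^n})$ and $\frd(q)=\frd(1,2^{2^n})$ for $0<q<1/2$.

\begin{proof}[Proof of Theorem~\ref{t:range}\textup{(b)}]
Let $0<q<1/2$. Clearly $\frb(q)\le\frb(0)$ and $\frd(0)\le\frd(q)$. The proof of Lemma~\ref{l:root} is a sequential composition in the sense of Blass \cite{Blass}, and gives
\[
\min\{\frb(s,u),\frb(s',u')\}\le\frb(ss',uu'),\qquad\frd(ss',uu')\le\frd(s,u)\cdot\frd(s',u').
\]
For the first inequality, take a family of traces $S$ capturing everything. Either the associated traces $H$ capture everything, or some $y$ escapes all of them, and then the $S^y$ capture everything. For the second, take witness families $G,G'$. Given $S$, choose $y\in G$ not captured by $H$, and then $x\in G'$ not captured by $S^y$. Then $S$ does not capture $(y,x)$. It follows that $\frb(s,u)\le\frb(s^K,u^K)$ and $\frd(s^K,u^K)\le\frd(s,u)^K$.

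Now follow Proposition~\ref{p:poly} and Lemma~\ref{l:diag} with $g(n)=2^{2^n}$ and $h(n)=2^{2^{n^2}}$, and then (v)$\Rightarrow$(iv) with $d=2$. In the last step, say that $Z$ captures $R$ if $\liminf_Nd_N(Z,R)=0$. Apart from Lemma~\ref{l:root}, every step consists of maps $S\mapsto S'$ and $x'\mapsto x$, defined on all objects, such that $S'$ captures $x'$ whenever $S$ captures $x$. Such a step cannot increase $\frb$ or decrease $\frd$. Hence $\frb(0)\le\frb(q)$, and $\frd(q)\le\frd(0)^K$ for some finite $K$. As $\frd(q)=\frd(1,2^{2^n})$ is infinite, $\frd(q)\le\frd(0)$.
\end{proof}

\section{The IOE hierarchy and the optimality of the rates}\label{s:sep}

Like Miller, Monin and Nies \cite{MN}, we force with computable trees that have many fully branching nodes. We only make a functional avoid one computable function, without deciding its values. The cost of this is proportional to the number of arguments concerned.

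Fix an order function $g$. Strings in trees will be $g$-bounded.

\begin{definition}
A \emph{$0$-fork} is a set consisting of one string. A \emph{$(k+1)$-fork} is a set $\bigcup_{v<g(|\tau|)}F_v$, where each $F_v$ is a $k$-fork whose members extend $\tau v$. A fork is \emph{below $L$} if all the branching nodes $\tau$ used to build it have length less than $L$. It is \emph{above $\sigma$} if its members extend $\sigma$.
\end{definition}
A $k$-fork below $L$ is an antichain of size at most $g(L)^k$. It contains $k'$-forks for all $k'\le k$, and it remains a $k$-fork below $L$ if each member is replaced by an extension.

\begin{lemma}\label{l:fork}
If an $rk$-fork below $L$ is the union of $r$ sets, then one of them contains a $k$-fork below $L$.
\end{lemma}
\begin{proof}
All forks here are below $L$. For a finite set $E$ let $\|E\|$ be the least $k$ such that $E$ contains no $k$-fork, and let $E_\rho$ be the set of members extending $\rho$. If $E\ne\emptyset$ and $|\tau|<L$, then $\|E_{\tau v}\|<\|E\|$ for some $v$, since otherwise $E$ contains an $\|E\|$-fork.

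It suffices to show that $\|\cdot\|$ is subadditive, that is, $k<\|E\|+\|E'\|$ whenever $E\cup E'$ contains a $k$-fork. This is clear for $k=0$. Suppose $E\cup E'$ contains a $(k+1)$-fork that first branches at $\tau$. We may assume $E\ne\emptyset$. With $v$ as above, induction gives $k<\|E_{\tau v}\|+\|E'_{\tau v}\|\le\|E\|-1+\|E'\|$.
\end{proof}

Fix a strictly increasing computable sequence $(L_i)_{i\ge1}$ of positive integers. For rational $\delta\in(0,1)$, a \emph{$\delta$-tree} is a nonempty computable tree $T$ such that for each $\sigma\in T$, for infinitely many $i$, $T$ contains an $\lfloor L_i^\delta\rfloor$-fork above $\sigma$ and below $L_i$. The full tree is a $1/2$-tree. The restriction of a $\delta$-tree to the strings comparable with one of its nodes is again a $\delta$-tree.

\begin{lemma}\label{l:thin}
Let $T$ be a $\delta$-tree, let $0<\delta'<\delta$ be rational, and put $k_i=\lfloor L_i^{\delta'}\rfloor$. Let $h$ be fast. Suppose that a computable sequence $M_i\to\infty$ satisfies
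\begin{equation}\label{e:thin}
2M_ik_i\le L_i^\delta\quad\text{and}\quad4g(L_i)^{k_i}\le h(M_i)
\end{equation}
for almost all $i$. Then for each functional $\Phi$ there is a $\delta'$-tree $T'\subseteq T$ such that $\Phi^f\notin\IOE(h)$ for all paths $f$ of $T'$.
\end{lemma}
\begin{proof}
If for some $\sigma\in T$ and $m$ no extension $\tau\in T$ of $\sigma$ makes $\Phi^\tau(m)$ converge, restrict $T$ to $\sigma$. So assume that we can always extend within $T$ to obtain convergence.

Fix $m_0\ge3$ with $h(m)\ge2m^2$ for $m\ge m_0$. A \emph{state} consists of a nonempty finite antichain $E\subseteq T$, a number $M\ge m_0$ with $2|E|\le h(M)$, and a function $y<h$ on $[m_0,M)$ such that $\Phi^\tau(m){\downarrow}\ne y(m)$ for all $\tau\in E$ and $m\in[m_0,M)$. We start with the empty string and $M=m_0$.

To \emph{treat} $\sigma\in E$, search for $i$ satisfying \eqref{e:thin}, $M_i>M$ and $4|E|\le h(M_i)$, together with a $Jk_i$-fork $F\subseteq T$ above $\sigma$ and below $L_i$, where $J=2M_i$. There are infinitely many such $i$. Extend the members of $F$ and of $E_0=E\setminus\{\sigma\}$ so that $\Phi$ converges below $M_i$.

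For $m\in[M,M_i)$, at least $h(m)/2\ge m^2$ numbers below $h(m)$ differ from all $\Phi^\tau(m)$, $\tau\in E_0$. Let $y_0(m),\dots,y_{J-1}(m)$ run cyclically through $m^2$ of them. Any function agrees somewhere with at most
\[
\sum_{M\le m<M_i}(J/m^2+1)<J/2+M_i=J
\]
of the $y_j$. So $F$ is the union of the $J$ sets $\{\tau\in F:\Phi^\tau\text{ agrees nowhere with }y_j\}$. By Lemma~\ref{l:fork}, for some $j$ the $j$-th set contains a $k_i$-fork $F'$ below $L_i$. Then $(E_0\cup F',M_i,y\cup y_j)$ is a state, because $|E_0|$ and $|F'|$ are at most $h(M_i)/4$.

We proceed in \emph{rounds}. In round $s$ we go through the strings present at its start, and for each we treat its unique current extension, using some $i\ge s$. Let $T'$ be the downward closure of all the sets $E$. Every member of a state has an extension in the next state, and every member of the next state extends an earlier one. The minimum length increases in each round. So $T'$ is computable, and it is a $\delta'$-tree. The resulting computable function $y$ differs from $\Phi^f$ at every $m\ge m_0$, for each path $f$ of $T'$.
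\end{proof}

We apply the lemma to each functional in turn, starting from the full tree. Between applications we handle the pairs $(x,n)$ with $x<g$ computable: pick a node $\tau$ of length at least $n$ all of whose immediate successors are on the current tree, and restrict the tree to $\tau\,x(|\tau|)$. By compactness the trees have a common path, and it lies in $\IOE(g)$.

\begin{proof}[Proof of Theorem~\ref{t:hier}\textup{(a)}]
One direction is Proposition~\ref{p:poly}. If the right side fails, compute $2\le m_1<m_2<\cdots$ with $g(m_i^i)<h(m_i)$, and let $L_i=m_i^i$. Given $\delta$, let $\delta'=\delta/(C+2)$ and $M_i=(k_i+2)^C$, with $C$ as in \eqref{e:fast}. For large $i$ we have $2M_ik_i\le L_i^\delta$ and $k_i\ge m_i$, whence
\[
h(M_i)\ge h(k_i+2)^{k_i+2}\ge4g(L_i)^{k_i}.
\]
So Lemma~\ref{l:thin} always applies, and we obtain $f\in\IOE(g)$ that computes no member of $\IOE(h)$.
\end{proof}

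\begin{proof}[Proof of Theorem~\ref{t:opt}\textup{(a)}]
Let $h_d(n)=2^{2^{n^d}}$ and $\theta_d=(d+\frac12)/(d+1)$. We first give a functional $\Psi_d$ that maps $\D[2^{-(\log N)^{\theta_d}}]$ into $\IOE(h_d)$. Let $a_n=2^{n^{d+1}}$. For $n\ge2$ split $[a_n/2,a_n)$ into $2^{n^d}$ intervals of length $\ell_n=a_n2^{-n^d-1}$. Let $\Psi_d^Z(n)$ be the word of majority values of $Z$ on these intervals.

Given a computable $x<h_d$, take a computable $R$ that is constant on each interval and has $\Psi_d^R(n)=x(n)$ for $n\ge2$. Suppose $a_n\le N<a_{n+1}$ and $d_N(Z,R)\le2^{-(\log N)^{\theta_d}}$. Then $Z$ and $R$ differ below $N$ in at most
\[
a_{n+1}2^{-n^{d+1/2}}=a_n2^{O(n^d)-n^{d+1/2}}
\]
places. For large $n$ this is less than $\ell_n/2$, so $\Psi_d^Z(n)=x(n)$.

Now run the construction with $g=h_1$ and $L_i=i$. Given a $\delta$-tree and a functional $\Phi$, let $\delta'=\delta/3$, $M_i=k_i$ and $d>1/\delta'$. Then \eqref{e:thin} holds for $h=h_d$ and large $i$. Apply Lemma~\ref{l:thin} to $\Psi_d\circ\Phi$. For the resulting path $f$, each set $\Phi^f$ lies outside $\D[2^{-(\log N)^{\theta_d}}]$ for the corresponding $d$. Since $f\in\IOE(h_1)$, Proposition~\ref{p:poly} and Theorem~\ref{t:main} give $\Gamma(f)=0$.
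\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}\textup{(b)}]
Let $e_j=\min\{j,\lfloor\kappa(N_j)/4\rfloor\}$ and $s_j=n_j^{e_j}$. Split $\omega$ into consecutive intervals of lengths $s_j$, and let $g$ have the value $2^{N_{j+1}-N_j}$ on the $j$-th one. For fixed $k$ and large $j$, the number $m=n_{j+1}$ satisfies $m^k<s_j$, so $g(m^k)<2^{2^m}$. By Theorems~\ref{t:hier}(a) and~\ref{t:main} there is $f\in\IOE(g)$ with $\Gamma(f)\ge1/2$.

The values of $f$ on the $j$-th interval are $s=s_j$ words on the block $[N_j,N_{j+1})$. Each computable $R$ coincides with one of these words on infinitely many blocks. For large $j$ we define $Y$ on the block as follows. Take $25s^3$ consecutive intervals of length $b=\lfloor(N_{j+1}-N_j)/(25s^3)\rfloor$, starting at $N_j$, and assign $25s^2$ of them to each word. On each interval let $Y$ be the assigned word times an independent random sign. Put $Y=1$ elsewhere.

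Fix one of the words, $w$. As $N$ runs through the endpoints of the intervals, $\ip Yw_{[N_j,N)}$ is a walk with independent symmetric steps of size at most $b$. At least $25s^2$ steps have size exactly $b$. Let $W$ be its final value. When the walk first reaches $[b,\infty)$, its value is less than $2b$. Reflecting the later steps turns a walk with $W>3b$ into one that reaches $[b,\infty)$ and ends below $b$. So the walk reaches $[b,\infty)$ with probability at least $2\Pr(W>3b)=1-\Pr(|W|\le3b)$. A sum of $t$ random signs takes each value with probability at most $t^{-1/2}$. Conditioning on the other steps, we get $\Pr(|W|\le3b)\le4/(5s)$.

Thus some choice of signs makes all $s$ walks reach $[b,\infty)$. Taking the first such choice, we obtain $Y\le_Tf$. If $j$ is large and $R$ coincides with one of the words, then for some $N\in(N_j,N_{j+1}]$ we have $\ip YR_N\ge b-N_j\ge N/(50s^3)$. Here we use $s\le N_j$ and $N_j^4=o(N_{j+1})$. Hence
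\[
\tfrac12-d_N(Y,R)\ge\frac1{100s^3}\ge s^{-4}\ge(\log N)^{-\kappa(N)}.
\]
So $Y$ is in the required class, and in particular noncomputable. Therefore $1/2\ge\Gamma(Y)\ge\Gamma(f)\ge1/2$.
\end{proof}

\part{Dual and uniform versions}
\section{The $\Delta$ question at the endpoint, and the AED hierarchy}\label{s:dual}

Lemma~\ref{l:root} does not dualise in computability theory, because $S^y$ depends on $y$. Indeed, Theorem~\ref{t:hier}(b) will give $\AED(2^{2^{n^2}})<_W\AED(2^{2^n})$. The endpoint can still be reached, by a different argument. It uses the case distinction on dominating functions from Kjos-Hanssen, Merkle and Stephan \cite{KMS}.

\begin{prop}\label{p:B0}
Each $Y\in\B(0)$ computes a member of $\AED(2^{2^n})$.
\end{prop}
\begin{proof}
Suppose $Y$ computes a function $D$ dominating all computable functions. Let $f(n)$ be the least number different from each $\varphi_e(n)$, $e<n$, that converges within $D(n)$ steps. Then $f$ is as required. So assume there is no such $D$.

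If $i\mapsto Y\restriction2^i$ is in $\AED(2^{2^i})$, we are done. Otherwise there is a computable sequence of words $\sigma_i$ of length $2^i$ such that $\sigma_i\prec Y$ for infinitely many $i$. Let $i_n$ be the least such $i\ge4^n$, and let
\[
f(n)=i_n\bmod4^n.
\]
Then $f\le_TY$ and $f(n)<2^{2^n}$. Assume for a contradiction that $f$ agrees infinitely often with a computable $x$. Consider the $Y$-computable function $n\mapsto i_{n'}$, where $n'\ge n$ is least with $f(n')=x(n')$. It fails to dominate some nondecreasing computable $b$. So the computable set
\[
P=\{(i,n):n\ge1,\ 4^n\le i\le b(n),\ i\equiv x(n)\bmod4^n\}
\]
contains $(i_n,n)$ for infinitely many $n$.

List $P$ in lexicographic order, and assign to its members consecutive intervals starting at $0$, where $(i,n)$ receives an interval $[c,c+n)$. For each $m$, at most $i/4^m$ pairs $(i',m)\in P$ have $i'\le i$. Hence $c+n\le i\sum_mm4^{-m}<i$. We can therefore define a computable $R$ that agrees with $\sigma_i$ on $[2^c,2^{c+n})$. For the pairs $(i_n,n)\in P$ this gives $d_{2^{c+n}}(Y,R)\le2^{-n}$, contrary to $Y\in\B(0)$.
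\end{proof}

The next step is a variant of the coding in Nies' entry in \cite{Blog}.

\begin{prop}\label{p:half}
There is a total functional $f\mapsto Z_f$ such that for $f\in\AED(2^{2^n})$ and computable $R$ we have $\lim_Nd_N(Z_f,R)=1/2$.
\end{prop}
\begin{proof}
For large $n$, by \eqref{e:code} compute $2^{2^n}$ words of length $4^n$ with pairwise inner products at most $4^n/n$ in absolute value. Let $v_{n,a}$ be $0$ below $16^n$, and repeat the $a$-th word on the block $[16^n,16^{n+1})$. Let $Z_f$ agree with $v_{n,f(n)}$ on this block, taking $f(n)$ modulo $2^{2^n}$.

Fix a computable $R$ and a rational $\eta\in(0,1)$. For large $n$, by Lemma~\ref{l:johnson} at most $80\eta^{-3}$ indices $a$ have $\ip R{v_{n,a}}_N\ge\eta N$ for some $N\in[16^n,16^{n+1}]$. These indices are listed by finitely many computable functions, so $f(n)$ is almost never among them. Summing over blocks gives $\ip{Z_f}R_N\le3\eta N+O(1)$. The same holds for $-R$.
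\end{proof}

Theorem~\ref{t:range}(a) follows from these two propositions and Theorem~\ref{t:main}.

For the hierarchy we use the bounded form \cite{KO} of A.~Miller's eventually different forcing, with his compactness argument \cite{Miller}. The alternative between guessing a value and forcing divergence is familiar from bushy tree arguments such as \cite{BKKN}. The sharp bound comes from needing only linearly many guesses.

\begin{proof}[Proof of Theorem~\ref{t:hier}\textup{(b)}]
If $h(n)\le g(kn)$ for almost all $n$ and $y\in\AED(h)$, then $m\mapsto y(\lfloor m/k\rfloor)\bmod g(m)$ is in $\AED(g)$. This uniform reduction is from \cite{MN}.

Suppose now that the right side fails. Then for each $k\ge1$ there are infinitely many $n$ with
\begin{equation}\label{e:gap}
k(g(6kn)+1)<h(n).
\end{equation}
Indeed, take $n=cn'$ with $n'$ large and $g(6kcn')<h(n')$, and use $h(n)\ge h(n')^2$.

Strings are now $h$-bounded, and a \emph{$k$-trace} is a $(k,h)$-trace. For a $k$-trace $F$ and a string $\sigma$ with $h(|\sigma|)>k$, let $[\sigma,F]$ be the nonempty set of $y<h$ that extend $\sigma$ and satisfy $y(i)\notin F(i)$ for $i\ge|\sigma|$.

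\smallskip\noindent\emph{Guesses.} Fix a functional $\Phi$. Suppose $k(g(m)+1)<h(|\rho|)$. Call $v<g(m)$ a \emph{$k$-guess for $(\rho,m)$} if for each $k$-trace $G$ there is $y\in[\rho,G]$ with $\Phi^y(m)=v$. The traces $G$ for which this fails form a computably bounded $\Pi^0_1$ class. So being a guess is a c.e.\ property. If there is no guess, pick such a trace $G_v$ for each $v<g(m)$. Then for each $k$-trace $F$,
\begin{equation}\label{e:div}
\Phi^y(m)\text{ is undefined or}\ge g(m)\text{ on the nonempty set }[\rho,F\cup\textstyle\bigcup_vG_v],
\end{equation}
where the union of traces is taken pointwise.

We define a partial computable $\psi$. Fix $i_0$ with $h(i)\ge i^2$ for $i\ge i_0$. List the pairs $(\tau,k)$ with $k\ge1$ and $|\tau|>\max\{i_0,2k\}$, each infinitely often. For each entry choose $n>|\tau|$ satisfying \eqref{e:gap} such that $J=3kn$ exceeds all arguments used so far. For $j<J$ let $\rho_j$ be the extension of $\tau$ of length $n$ with $\rho_j(i)=j\bmod h(i)$ for $i\ge|\tau|$. Let $\psi(J+j)$ be the first $k$-guess found for $(\rho_j,J+j)$, if any.

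For any $k$-trace $G$, the number of $j$ with $\rho_j(i)\in G(i)$ for some $i\in[|\tau|,n)$ is at most
\[
\sum_{|\tau|\le i<n}k(J/h(i)+1)\le J/2+kn<J.
\]
So for each entry $(\tau,k)$,
\begin{equation}\label{e:avoid}
\text{some $\rho_j$ has an extension in }[\tau,G].
\end{equation}

\smallskip\noindent\emph{The forcing.} By iterating the relativised hyperimmune-free basis theorem \cite{JS}, fix a countable Turing ideal $\mathcal I$ that meets each nonempty computably bounded $\Pi^0_1$ class, and in which every function is bounded by a computable one. A condition is a pair $(\sigma,F)$, where $F\in\mathcal I$ is a $k$-trace for some $k<h(|\sigma|)$. It is extended by $(\tau,G)$ if $\tau\succeq\sigma$ has an extension in $[\sigma,F]$ and $G\supseteq F$ pointwise. After lengthening $\sigma$ we can add any computable function below $h$ to $F$. Hence a sufficiently generic $y$ is in $\AED(h)$.

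It remains to consider a condition $(\sigma,F)$, with $F$ a $k_0$-trace, no extension of which forces some $\Phi^y(m)$ to be undefined or at least $g(m)$. Call an argument $m=J+j$ \emph{good} if its entry has $k\ge k_0$, and $\rho_j\succeq\sigma$ has an extension in $[\sigma,F]$. The traces $G_v$ in \eqref{e:div} can be taken in $\mathcal I$, so $\psi(m)$ converges for each good $m$. The set of good $m$ is $F$-computable. Thus the running time of $\psi$ on it is computably bounded, and some total computable $x$ agrees with $\psi$ on it.

Let $(\tau,G)$ extend $(\sigma,F)$, where $G$ is a $k$-trace with $k\ge \max\{k_0,1\}$. Lengthen $\tau$ so that $(\tau,k)$ is listed. Take any entry of this pair and choose $\rho_j$ by \eqref{e:avoid}. Then $m=J+j$ is good, so $\Phi^y(m)=x(m)$ for some $y\in[\rho_j,G]$. A long enough initial segment of this $y$, paired with $G$, forces the equality. Since $m$ can be arbitrarily large, $\Phi^y\notin\AED(g)$ for each sufficiently generic $y$ below $(\sigma,F)$.
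\end{proof}

\section{The reductions cannot be made uniform}\label{s:unif}

Since $\B(q)\subseteq\B(0)$ and $\D(p)\subseteq\D(q)$, Theorem~\ref{t:range}(c) follows from the two propositions of this section.

\begin{prop}
$\B(q)\not\le_S\B(0)$ for $0<q<1/2$.
\end{prop}
\begin{proof}
Let $h(n)=2^{2^n}$ and $g(m)=h(\lfloor m/7\rfloor)$. List the computable functions $x_e<h$. Let $F$ be the $1$-trace with $F(0)=\emptyset$ and $F(n)=\{x_e(n)\}$ for $n\equiv2^e\bmod2^{e+1}$. Let $\mathcal C=\bigcup_\rho[\rho,F]$.

For $y\in\mathcal C$, the set $Z_y$ of Proposition~\ref{p:half} is in $\B(0)$. Indeed, let $R$ be computable. For large $n$, at most one $v_{n,a}$ agrees with $R$ on more than $7/8$ of the $n$-th block, and some $x_e$ outputs this $a$ whenever it exists. So for almost all $n$ in an arithmetic progression, $Z_y$ and $R$ differ on at least $1/8$ of the $n$-th block. This gives $\liminf_Nd_N(Z_y,R)>0$.

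We have $\AED(g)\le_S\AED(h)\le_S\B(q)$. So if $\B(q)\le_S\B(0)$, some $\Phi$ maps $\mathcal C$ into $\AED(g)$. Inequality \eqref{e:gap} holds for $k=1$ and large $n$. Define $\psi$ as in the last proof, using only $k=1$. By \eqref{e:div} it converges at all the arguments used, so it has a total computable extension $x$. By \eqref{e:avoid} with $G=F$, we can build $y\in\mathcal C$ by finite extensions so that $\Phi^y$ agrees with $x$ infinitely often. This is a contradiction.
\end{proof}

\begin{prop}\label{p:Dunif}
$\D(p)\not\le_S\D(q)$ for $0\le p<q<1/2$.
\end{prop}

Fix rationals $\alpha,\eta>0$ such that, with $\beta=\alpha-4\eta$,
\[
1-2q<\beta\quad\text{and}\quad\alpha+4\eta<1-2p.
\]
Let $\lambda=\lceil2/(1-\beta)\rceil$ and $c_0=129\eta^{-3}$. Fix a rational $\eps\in(0,1/2)$ with $\frac1{1+\eta}+2\eps c_0\log\lambda<1$. Let $\pi(A)=\sum_{N>A}e^{-\eta^2N/2}$. For a fixed word $u$ and a uniformly random word $r$, Hoeffding's inequality gives
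\begin{equation}\label{e:pi}
\Pr\bigl(\exists N>A\ \ip ur_{[A,N)}\ge\eta N\bigr)\le\pi(A).
\end{equation}
The idea is that allowing the smaller correlation $\beta$ lets us compress the scale of lengths by a power.

\begin{lemma}\label{l:compress}
Let $\sigma$ be a word and let $\pi(A)<\eps/4$. For all large $B$ there are a number $J$, words $y_0,\dots,y_{J-1}$ of length $B$, and a length $\ell=o(B)$ such that:
\begin{itemize}
\item[(a)] for each word $u$ of length $B$, at least $\eps J/2$ indices $j$ satisfy
\begin{equation}\label{e:good}
\ip u{y_j}_{[A,N)}\le(\alpha+\eta)N\quad\text{for all }N\in[A,B];
\end{equation}
\item[(b)] for any sets $x_0,\dots,x_{J-1}$ there is $\tau\succeq\sigma$ of length $\ell$ such that for each $j$ we have $\ip\tau{x_j}_N\ge\beta N$ for some $N\in[A,\ell]$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $w_s=\lceil(s+1)^\eta\rceil$, $W(S)=\sum_{s<S}w_s$ and $I_s=[W(s),W(s+1))$. Then $W(S)/w_S\sim S/(1+\eta)$. Take $S_0\ge A$ large in terms of $\eta$, and such that for all $S\ge S_0$,
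\[
W(S)/w_S\ge(1-\eta)S,\qquad\eta S\ge|\sigma|+1,\qquad e^{-\eta^2S/2}\le\eps.
\]
Put $A_1=W(S_0)$. For words of length $B$, say that $u$ \emph{meets} $y$ if $\ip uy_{[A_1,N)}\ge\alpha N$ for some $N\in[A_1,B]$. Let $J\ge2^{A_1}$ be least such that there are words $y_0,\dots,y_{J-1}$ of which each $u$ meets at most $(1-\eps)J$.

We claim that for large $B$, $J$ exists and $J\le c_0\log B$. Consider the Walsh words $z_j(t)=(-1)^{j\cdot t}$, where $j\cdot t$ is the dot product of the binary expansions. If $j\not\equiv j'\bmod2^r$, the sum of $z_jz_{j'}$ over any interval has absolute value at most $2^{r+1}$. Let $\lfloor\log A_1\rfloor\le m\le\log B$ and $r=\lfloor m/2\rfloor$. As $A_1$ is large, Lemma~\ref{l:johnson} applies on $[2^m,\min\{2^{m+1},B\}]$ to any $2^r$ consecutive Walsh words, with their entries below $A_1$ set to $0$. So $u$ meets at most $32\eta^{-3}$ of them at a length in this range. Hence, of the first $J'$ Walsh words, $u$ meets at most
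\[
\sum_m32\eta^{-3}\bigl(J'2^{-\lfloor m/2\rfloor}+1\bigr)\le J'/4+32\eta^{-3}\log B.
\]
For $J'=\lceil128\eta^{-3}\log B\rceil$ this is at most $J'/2$, which proves the claim.

(a) Change the $y_j$ on $[A,A_1)$ so that they run cyclically through all patterns there. This does not affect meeting. Each pattern is used at most $2J/2^{A_1-A}$ times. By \eqref{e:pi}, for given $u$ at most $2\pi(A)J\le\eps J/2$ indices have $\ip u{y_j}_{[A,N)}\ge\eta N$ for some $N\in(A,A_1]$. Every other index for which $u$ does not meet $y_j$ satisfies \eqref{e:good}.

(b) Let $S_1$ be least with $W(S_1)\ge B$, so $S_1=O(B^{1/(1+\eta)})$. We first find $\tau\succeq\sigma$ of length $S_1$ that works for all but $2\eps J+2^{A_1}$ indices. This is trivial if $J=2^{A_1}$. Otherwise let $\tilde x_j$ have the value $x_j(s)$ on $I_s$. By the minimality of $J$, some $u$ meets more than $(1-\eps)(J-1)$ of the words $\tilde x_j\restriction B$, $j<J-1$. Set $u$ to $0$ outside $[A_1,B)$, and let $\bar u(s)$ be its average on $I_s$.

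Suppose $u$ meets $\tilde x_j$ at $N$, where $W(S)\le N<W(S+1)$. Then $S_0\le S\le S_1$ and $\sum_{s<S}w_s\bar u(s)x_j(s)\ge\alpha W(S)-w_S$. Since $w_s\le w_S$ for $s<S$,
\[
\sum_{s<S}\bar u(s)x_j(s)\ge\frac{\alpha W(S)}{w_S}-1-\sum_{s<S}\Bigl(1-\frac{w_s}{w_S}\Bigr)\ge(\alpha-2\eta)S-1.
\]
Choose $\tau(s)=\pm1$ independently with mean $\bar u(s)$ for $|\sigma|\le s<S_1$. As $\bar u$ vanishes below $|\sigma|$, the mean of $\ip\tau{x_j}_S$ is at least $(\alpha-3\eta)S$. So $\ip\tau{x_j}_S\ge\beta S$ with probability at least $1-\eps$. Some $\tau$ therefore works for at least $(1-\eps)^2(J-1)$ indices, as desired.

For each remaining $j$ in turn, multiply the length of $\tau$ by $\lambda$, copying $x_j$ on the new positions. This works for $j$, because $\lambda-2\ge\beta\lambda$. Finally pad $\tau$ to the length
\[
\ell=S_1\lambda^{\lceil2\eps c_0\log B\rceil+2^{A_1}},
\]
which is $o(B)$ by the choice of $\eps$.
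\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:Dunif}]
Suppose $\Phi$ maps $\D(q)$ into $\D(p)$. As $\D(q)$ is nonempty and closed under finite changes, we can extend any word to make $\Phi$ output as many bits as we like.

We build a computable set $R$. A \emph{state} consists of a nonempty finite antichain $E$ of words, a number $A$ with $|E|\pi(A)<\eps/4$, and a word $R\restriction A$, such that for each $\tau\in E$, $\Phi^\tau$ is defined below $A$ and $\ip{\Phi^\tau}R_A\le2\eta A$. There is a state with $|E|=1$.

Given a state and $\sigma\in E$, we find a state $(E',A',R\restriction A')$ with $A'>A$ as follows. The members of $E_0=E\setminus\{\sigma\}$ are extended, $\sigma$ is replaced by a set $F'$ of extensions, and
\begin{itemize}
\item[(1)] $\ip{\Phi^\tau}R_N\le(\alpha+4\eta)N$ for all $\tau\in E'$ and $N\in[A,A']$;
\item[(2)] for each set $x$ there are $\tau\in F'$ and $N\in[A,|\tau|]$ with $\ip\tau x_N\ge\beta N$.
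\end{itemize}

Apply Lemma~\ref{l:compress} with $B$ so large that $(|E|+2^\ell)\pi(B)<\eps/4$. This is possible because $\pi$ decays exponentially. Let $F$ be the set of extensions of $\sigma$ of length $\ell$. Extend the members of $F$ and $E_0$ so that $\Phi$ is defined below $B$.

Multiplying all $y_j$ entrywise by a common word preserves (a). By \eqref{e:pi} we can do this so that fewer than $\eps J/4$ indices $j$ violate \eqref{e:good} for some $u=\Phi^\tau$, $\tau\in E_0$. Discard these indices. For each other $j$, let $F_j$ be the set of $\tau\in F$ such that \eqref{e:good} holds for $u=\Phi^\tau$. By (a) the $F_j$ cover $F$. Some $F_j$ satisfies (2): otherwise choose a counterexample $x_j$ for each, and (b) yields a member of $F$ in no $F_j$. Let $F'$ be this $F_j$, let $E'=E_0\cup F'$, and let $R=y_j$ on $[A,B)$.

Let $A'=\lceil B/\eta\rceil$, and extend the members of $E'$ so that $\Phi$ is defined below $A'$. By \eqref{e:pi} we can define $R$ on $[B,A')$ so that $\ip{\Phi^\tau}R_{[B,N)}\le\eta N$ for all $\tau\in E'$ and $N\in[B,A']$. Then $\ip{\Phi^\tau}R_{A'}\le B+\eta A'\le2\eta A'$, so we have a state. Adding the bounds for the parts below $A$, between $A$ and $B$, and beyond $B$ gives (1).

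The requirements on the new state are c.e.\ conditions on finite data, so it can be found by search. Treating the members in rounds as in Lemma~\ref{l:thin}, we obtain a computable $R$. By (2) we can choose a union $Y$ of nested members of the states such that, for each computable $x$, $\ip Yx_N\ge\beta N$ for infinitely many $N$. As $(1-\beta)/2<q$, we have $Y\in\D(q)$. But (1) gives $\liminf_Nd_N(\Phi^Y,R)\ge(1-\alpha-4\eta)/2>p$, a contradiction.
\end{proof}

\subsection*{Discussion}
Some growth condition is needed in Theorem~\ref{t:hier}(a). Let $g(n)=n+2$ and $h(n)=g(n^2)$. Let $f\in\prod_ng(n)$ be Martin-L\"of random and of hyperimmune-free degree. Then $f\in\IOE(g)$, because $\sum_n1/g(n)=\infty$. Any function computed by $f$ has the form $\Phi^f$ with $\Phi$ total. We can compute a value $x(n)<h(n)$ that $\Phi$ outputs at $n$ with probability at most $1/h(n)$. These events form a Solovay test, so $\Phi^f\notin\IOE(h)$. We have not determined the hierarchy for bounds of polynomial growth.

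\begin{question}
Is $\IOE(n^2+2)\equiv_W\IOE(n^3+2)$?
\end{question}

\end{document}
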